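\documentclass[12pt,twoside]{amsart}
\usepackage{amssymb}

\title[Effective freeness without inversion of adjunction]
{Angehrn--Siu type theorems for log canonical pairs\\
---a proof without inversion of adjunction---}
\author{Claude}
\date{Autonomous unpublished manuscript}
\newcommand{\Supp}{\operatorname{Supp}}
\newcommand{\ord}{\operatorname{ord}}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}

\theoremstyle{definition}
\newtheorem{rem}[thm]{Remark}
\newtheorem*{notation}{Notation}
\newtheorem{say}[thm]{}
\newtheorem{step}{Step}
\numberwithin{equation}{section}

\begin{document}

\maketitle

\section{Introduction}

This paper gives a short proof of Fujino's effective freeness and point
separation theorems for log canonical pairs \cite{F1}, which extend
results of Angehrn--Siu \cite{AS} and Koll\'ar \cite[5.8 and 5.9]{Ko}.
Fujino's proof rests on Kawakita's inversion of adjunction \cite{Ka} and
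on Ambro's theory of quasi-log varieties \cite{A}. H.~Liu \cite{L} later
treated quasi-log canonical pairs by proving an inversion of adjunction
for them. Our proof uses no form of inversion of adjunction, no quasi-log
structures, and no structure theorems for lc centers. Apart from
resolution of singularities and standard facts on ample line bundles, it
needs only the injectivity theorem of Esnault--Viehweg on a smooth
projective variety.

Here are the two theorems.

\begin{thm}[{Effective Freeness, \cite[Theorem 1.1]{F1}}]\label{free}
Let $x$ be a closed point of a projective log canonical pair
$(X,\Delta)$, and let $M\equiv K_X+\Delta+N$ be a line bundle, with $N$
an ample $\mathbb Q$-divisor. Suppose that positive numbers $c(j)$
satisfy
\begin{enumerate}
\item $(N^j\cdot Z)>c(j)^j$ for every subvariety $Z\ni x$ of dimension
$j>0$, and
\item $\sum_{j=1}^{\dim X} j/c(j)\leq 1$.
\end{enumerate}
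Then $x$ is not a base point of $M$.
\end{thm}

\begin{thm}[{Effective Point Separation, \cite[Theorem 1.2]{F1}}]
\label{sep}
Let $(X,\Delta)$, $M$, and $N$ be as above, and let $x_1\ne x_2$ be
closed points of $X$. Suppose that positive numbers $c(j)$ satisfy
\begin{enumerate}
\item $(N^j\cdot Z)>c(j)^j$ for every subvariety $Z$ of dimension $j>0$
that meets $\{x_1,x_2\}$, and
\item $\sum_{j=1}^{\dim X} 2^{1/j}j/c(j)\leq 1$.
\end{enumerate}
Then $H^0(X,M)$ separates $x_1$ and $x_2$.
\end{thm}

We obtain both from one statement, which is better suited to induction
because the dimension of $X$ does not appear in it.

\begin{thm}\label{main}
Let $(X,B)$ be a projective pair and let $M\equiv K_X+B+N$ be a line
bundle, with $N$ an ample $\mathbb Q$-divisor. Let $S$ be a set of
$r\geq 1$ closed points at which $(X,B)$ is log canonical. Let
$W\supset S$ be either $X$ or a non-klt center of $(X,B)$, and let $C$ be
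a finite, possibly empty, union of non-klt centers with
$C\cap S=\emptyset$. Suppose that positive numbers $c(j)$ satisfy
\begin{enumerate}
\item $(N^j\cdot Z)>c(j)^j$ for every subvariety $Z\subset W$ of
dimension $j>0$ that meets $S$, and
\item $\sum_{j=1}^{\dim W} r^{1/j}j/c(j)\leq 1$.
\end{enumerate}
Then the restriction map
$$
H^0(X,\mathcal I_C\otimes M)\to H^0(S,M|_S)
$$
is surjective.
\end{thm}

Theorems \ref{free} and \ref{sep} are the cases $r=1$ and $r=2$ with
$W=X$ and $C=\emptyset$.

\begin{rem}
Theorem \ref{main} also contains the refinements in
\cite[Remarks 1.4 and 1.5]{F1}. They are phrased in terms of the smallest
lc center $W_i$ through a point $x_i$, where $W_i=X$ if no lc center
contains $x_i$. For freeness at $x_1$, take $S=\{x_1\}$ and $W=W_1$. For
separation when $W_1=W_2$, take $S=\{x_1,x_2\}$ and $W=W_1$. If
$W_1\not\subset W_2$, then $x_1\notin W_2$, and we take $S=\{x_1\}$,
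$W=W_1$, and $C=W_2$. If $W_1\subsetneq W_2$, we do the same with the
indices exchanged.
\end{rem}

\begin{say}
We explain where our proof departs from the earlier ones. The common plan
is to shrink an lc center $W\ni x$ to a point by adding singular
divisors. A dimension count gives a sufficiently singular divisor $G_t$
at a general point $t\in W$. The same count is not available at $x$,
where $W$ may have large multiplicity. One therefore lets $t$ tend to $x$
and has to show that the limit of $G_t$ is still sufficiently singular.
This is done by the Ohsawa--Takegoshi theorem in \cite{AS} and by
inversion of adjunction in \cite{Ko}, \cite{F1}, and \cite{L}. The
argument closest to ours is that of \cite[Proposition 3.3]{L}, which
constructs a singular divisor on the product with a curve and then
returns to the special fiber by inversion of adjunction.

We never restrict the divisor to the special fiber. If $T$ is the
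parameter space and $o\in T$ corresponds to $x$, then the total space of
the family is sufficiently singular at $(x,o)\in X\times T$, simply
because the non-lc locus is closed. So we {\em replace $X$ by
$X\times T$} and go on. Positivity along $T$ costs nothing, since a
section of $M\boxtimes L$ restricts to a section of $M$ on $X\times\{o\}$
for every line bundle $L$ on $T$. We use this freedom to force the new
center into $X\times\{o\}$. At each stage the ambient variety grows and
the center shrinks.
\end{say}

\begin{say}
Several ingredients are borrowed. The cutting-down scheme and its
dimension count come from \cite{AS} and \cite[Section 6]{Ko}. The idea of
cutting down one lc center, with no tie breaking, is from \cite{F1}.
Passing to a subset of $S$ that lies on a common center is a familiar
device (see, for example, \cite[Section 5]{GL}), and so is adding a high
power of a maximal ideal when estimating a log canonical threshold (see
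\cite{dFM}).

For smooth varieties, Helmke \cite{He} avoids the limit in another way,
by bounding the multiplicity of $W$; this leads to different numerical
hypotheses. The bounds of \cite{GL} and \cite{Ha}, and the solution of
Fujita's freeness conjecture announced in \cite{O}, concern $K_X+mL$ with
$X$ smooth and $L$ an ample line bundle. Those statements do not include
Theorems \ref{free} and \ref{sep}, and we do not use them.
\end{say}

Section \ref{sec-proof} proves Theorem \ref{main} by induction on
$\dim W$. The case $\dim W=0$ is known, but in the appendix, Section
\ref{sec-app}, we derive it from the injectivity theorem so that the
proof is complete.

\begin{notation}
Varieties and subvarieties are irreducible, reduced, and defined over
$\mathbb C$. A {\em pair} $(X,B)$ consists of a normal variety and an
effective $\mathbb Q$-divisor such that $K_X+B$ is $\mathbb Q$-Cartier.
Let $f:Y\to X$ be a resolution and write $K_Y+\Theta=f^*(K_X+B)$. The
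{\em log discrepancy} $A(E)$ of a prime divisor $E\subset Y$ is $1$ minus
the coefficient of $E$ in $\Theta$, and $f(E)$ is the {\em center} of
$E$. The pair is {\em log canonical} ({\em lc}) at $x$ if $A(E)\geq 0$
for all $E$ over $X$ whose center contains $x$. A {\em non-klt center} is
the center of some $E$ with $A(E)\leq 0$. If it contains a point at which
the pair is lc, then $A(E)=0$ and it is called an {\em lc center}.

Log resolutions are projective. For a smooth variety $T$, we denote the
projections of $X\times T$ to $X$ and $T$ by $p$ and $q$. The product of
a log resolution with $T$ shows that $(X\times T,B\times T)$ is lc along
$\{x\}\times T$ if $(X,B)$ is lc at $x$, and that $Z\times T$ is a
non-klt center if $Z$ is.
\end{notation}

\section{Proof of the main theorem}\label{sec-proof}

The inductive step is the following proposition.

\begin{prop}[{cf.~\cite[6.8.1]{Ko} and \cite[Proposition 2.7]{F1}}]
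\label{cut}
Let $(X,B)$ be a projective pair that is lc at the points of
$S=\{x_1,\dots,x_r\}$, and let $W\supset S$ be a non-klt center of
dimension $k>0$. Let $N$ be an ample $\mathbb Q$-divisor and
$0<\gamma\leq 1$ a real number such that
$$
\gamma^k(N^k\cdot W)>rk^k.
$$
Then there are a smooth projective variety $T$, a closed point $o\in T$,
a divisor $L$ on $T$, a positive integer $m$, and an effective Cartier
divisor $G\sim p^*(mN)+q^*L$ on $X\times T$ such that the following hold
for every $x\in S$.
\begin{enumerate}
\item The log canonical threshold $\lambda_x\in\mathbb Q_{\geq 0}$ of $G$
with respect to $(X\times T,B\times T)$ at $(x,o)$ is less than
$\gamma/m$.
\item The pair $(X\times T,B\times T+\lambda_xG)$ has a non-klt center
$W_x\times\{o\}$ with $x\in W_x\subsetneq W$.
\end{enumerate}
\end{prop}

We begin by deducing the theorem from it.

\begin{proof}[Proof of Theorem \ref{main}]
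We use induction on $k=\dim W$, for all pairs and all $r$ at once. It is
enough to find a section of $M$ that vanishes on $C$ and is nonzero at
exactly one point of $S$. Indeed, the hypotheses pass to nonempty subsets
of $S$, so we can remove that point and repeat. The values on $S$ of the
$r$ sections so obtained form an invertible triangular matrix.

We may assume that $W$ is a non-klt center. For if $W=X$, we pass to the
pair $(X\times\mathbb P^1,B\times\mathbb P^1+X\times\{0\})$, and replace
$M$, $N$, $W$, $S$, $C$ by $p^*M$, $p^*N+X\times\{0\}$, $X\times\{0\}$,
$S\times\{0\}$, $C\times\mathbb P^1$. This does not change $k$.

The case $k=0$ is Lemma \ref{lift}. Let $k>0$ and apply Proposition
\ref{cut} with $\gamma=r^{1/k}k/c(k)$. Put
$$
\lambda=\max_{x\in S}\lambda_x,\qquad X'=X\times T,\qquad
B'=B\times T+\lambda G,
$$
and identify $X$ with $X\times\{o\}\subset X'$.

Call a nonempty subset $S'\subset S$ {\em good} if $\lambda_x=\lambda$
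for all $x\in S'$ and every point of $S\setminus S'$ lies on a non-klt
center of $(X',B')$ disjoint from $S'$. The set
$\{x\in S\mid\lambda_x=\lambda\}$ is good, because $(X',B')$ is lc at its
points, while every other point of $S$ lies on the center of a divisor
with negative log discrepancy. Take a minimal good set $S'$ and a point
$x\in S'$, and put $W'=W_x$. Then $S'\subset W'$, since otherwise
$S'\setminus W'$ would be a smaller good set. Let $C'$ be the union of
$C\times T$ and, for each point of $S\setminus S'$, one non-klt center
through it that is disjoint from $S'$.

Choose a divisor $L'$ on $T$ such that $L'-K_T-\lambda L$ is ample. Then
$M'=p^*M\otimes q^*\mathcal O_T(L')$ satisfies $M'\equiv K_{X'}+B'+N'$,
where
$$
N'=(1-\lambda m)\,p^*N+q^*(L'-K_T-\lambda L)
$$
is ample because $\lambda m<\gamma\leq 1$. Put
$c'(j)=(1-\lambda m)c(j)$. As $W'\subset W$ and
$N'|_X\equiv(1-\lambda m)N$, hypothesis (1) holds for $N'$, $W'$, $S'$,
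and $c'$. As $\dim W'<k$, so does hypothesis (2):
$$
\sum_{j=1}^{\dim W'}|S'|^{1/j}\frac{j}{c'(j)}
\leq\frac{1-\gamma}{1-\lambda m}<1.
$$
By induction, $M'$ has a section that vanishes on $C'$ and is nonzero at
exactly one point of $S'$. Its restriction to $X$ is the required section
of $M$.
\end{proof}

It remains to construct $T$ and $G$.

\begin{proof}[Proof of Proposition \ref{cut}]
Log discrepancies of divisors over $X\times T$ are taken with respect to
$(X\times T,B\times T)$.

\begin{step}[The family]
Put $\ell=\lfloor mk/\gamma\rfloor+1$, so that $k<\gamma\ell/m$. We fix
$m$ so large and divisible that $mN$ is a very ample Cartier divisor,
$\mathcal I_W(mN)$ is globally generated, $H^1(X,\mathcal I_W(mN))=0$,
and $V=H^0(W,\mathcal O_W(mN))$ satisfies
\begin{equation}\label{count}
\dim V>r\binom{\ell+k-1}{k}.
\end{equation}
This is possible because the two sides of \eqref{count} are asymptotic to
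$(N^k\cdot W)m^k/k!$ and $r(k/\gamma)^km^k/k!$.

Let $K$ be the function field of $W^r$. The projections $W^r\to W$ define
$K$-rational points $z_1,\dots,z_r$ of $W_K$. They lie over the generic
point of $W$, so they are smooth points. By \eqref{count}, some nonzero
$s\in V\otimes_{\mathbb C}K$ vanishes to order at least $\ell$ at every
$z_i$. We view $s$ as a rational map from $W^r$ to the projective space
of lines in $V$, and resolve it by a birational morphism $\pi:T\to W^r$
with $T$ smooth and projective. Let $L_0$ be the pull-back to $T$ of the
hyperplane class; it is base point free. After multiplication by an
element of $K^*$, the section $s$ becomes an element of
$$
V\otimes H^0(T,\mathcal O_T(L_0))
=H^0\bigl(W\times T,\mathcal O_{W\times T}(p^*(mN)+q^*L_0)\bigr)
$$
that does not vanish identically on any fiber $W\times\{t\}$.

Choose a closed point $o\in\pi^{-1}(x_1,\dots,x_r)$. Let
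$\Gamma_i\subset W\times T$ be the graph of the $i$-th component of
$\pi$. Its generic point is $z_i$, and it contains $(x_i,o)$. Let
$\mathfrak b\subset\mathcal O_{X\times T}$ be the ideal of the closed
subscheme $(s=0)\subset W\times T$. By the choice of $m$, the section $s$
lifts to $X\times T$. Such a lift and $\mathcal I_W$ generate
$\mathfrak b$, so $\mathfrak b(p^*(mN)+q^*L_0)$ is globally generated.
\end{step}

\begin{step}[A divisor over the graph]
We find a prime divisor $F_i$ over $X\times T$, with center $\Gamma_i$,
such that
\begin{equation}\label{ineq}
A(F_i)<\frac{\gamma}{m}\ord_{F_i}\mathfrak b.
\end{equation}
Take a log resolution $f:Y\to X$, with $K_Y+\Theta=f^*(K_X+B)$, such that
some component $E$ of $\Theta$ has coefficient $1$ and $f(E)=W$. The
variety
$$
\{(e,w_1,\dots,w_r)\in E\times W^r\mid f(e)=w_i\}\simeq E\times W^{r-1}
$$
has codimension $k$ in $E\times W^r$ and dominates both $E$ and $W^r$.
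Since $\pi$ is birational, we may regard its generic point $\eta$ as a
point of codimension $k$ on $E\times T$. Then $\eta$ maps to $z_i$, and
$E\times T$ is the only component of $\Theta\times T$ through $\eta$.

Let $y,u_1,\dots,u_k$ be regular parameters of
$\mathcal O_{Y\times T,\eta}$, where $y$ defines $E\times T$. As $s$
vanishes to order at least $\ell$ at $z_i$, its pull-back to $E\times T$
vanishes to order at least $\ell$ at $\eta$. Hence
$$
\mathfrak b\cdot\mathcal O_{Y\times T,\eta}\subset
(y)+(u_1,\dots,u_k)^\ell.
$$
Let $F_i$ be the exceptional divisor of the weighted blow-up of
$(y,u_1,\dots,u_k)$ with weights $(\ell,1,\dots,1)$. Then
$\ord_{F_i}\mathfrak b\geq\ell$ and $A(F_i)=(\ell+k)-\ell=k$, which gives
\eqref{ineq}.
\end{step}

\begin{step}[Moving into the special fiber]
Take a log resolution of $(X\times T,B\times T)$ and $\mathfrak b$ on
which $F_i$ appears. Choose a closed point of $F_i$ over $(x_i,o)$, and
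coordinates there adapted to the simple normal crossing divisor. Let
$F_i'$ be the exceptional divisor of the weighted blow-up of this point,
with weight $d$ on the equation of $F_i$ and weight $1$ on the other
coordinates. Its center on $X\times T$ is $(x_i,o)$, and
$$
A(F_i')-\frac{\gamma}{m}\ord_{F_i'}\mathfrak b
=d\Bigl(A(F_i)-\frac{\gamma}{m}\ord_{F_i}\mathfrak b\Bigr)+\beta,
$$
where $\beta$ does not depend on $d$. We fix $d$ so large that this is
negative.

Let $\mathfrak m_o\subset\mathcal O_T$ be the ideal of $o$, and put
$$
\mathfrak c=\mathfrak b+\mathfrak m_o^{\nu}\cdot\mathcal O_{X\times T},
\qquad\text{where }\nu=\max_i\ord_{F_i'}\mathfrak b.
$$
Since $\ord_{F_i'}\mathfrak m_o\geq 1$, we have
$\ord_{F_i'}\mathfrak c=\ord_{F_i'}\mathfrak b$, and therefore
\begin{equation}\label{ineq2}
A(F_i')<\frac{\gamma}{m}\ord_{F_i'}\mathfrak c\qquad(1\leq i\leq r).
\end{equation}
The zero set of $\mathfrak c$ is that of $s|_{W\times\{o\}}$, so it is a
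proper closed subset of $W\times\{o\}$. Choose a very ample divisor $L_1$
on $T$ with $\mathfrak m_o^\nu(L_1)$ globally generated, and put
$L=L_0+L_1$. Then $\mathfrak c(p^*(mN)+q^*L)$ is globally generated.
\end{step}

\begin{step}[The divisor]
Let $G$ be the divisor of a general section of
$\mathfrak c(p^*(mN)+q^*L)$. Since
$\ord_{F_i'}G\geq\ord_{F_i'}\mathfrak c$, assertion (1) follows from
\eqref{ineq2}. In particular, $\lambda_x<1$ for all $x\in S$.

Let $g$ be a log resolution of $(X\times T,B\times T)$ and $\mathfrak c$,
and let $\Phi$ be the divisor defined by the inverse image of
$\mathfrak c$. By Bertini's theorem, $g^*G=\Phi+H$, where $H$ is smooth
and transversal to the simple normal crossing divisor of the resolution.
Thus $\lambda_x$ is the minimum of $A(P)/\ord_PG$ over the components $P$
of $g^*G$ with $(x,o)\in g(P)$. For a component of $H$ this ratio is $1$.
So the minimum is attained by a component $P$ of $\Phi$. Then $g(P)$ is a
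non-klt center of $(X\times T,B\times T+\lambda_xG)$ that contains
$(x,o)$ and lies in the zero set of $\mathfrak c$. This proves (2).
\qedhere
\end{step}
\end{proof}

\section{Appendix}\label{sec-app}

We treat the case where $W$ is a point. The tool is the following theorem
of Esnault and Viehweg \cite[\S 5]{EV}; see also
\cite[Proposition 5.1]{F2} or \cite[Theorem 1.4]{F3}. We write
$\{D\}=D-\lfloor D\rfloor$ for the fractional part of a
$\mathbb Q$-divisor $D$.

\begin{thm}[Injectivity]\label{inj}
Let $Y$ be a smooth projective variety and $\Lambda$ a
$\mathbb Q$-divisor on $Y$ with simple normal crossing support and
coefficients in $[0,1]$. Let $D\sim_{\mathbb Q}K_Y+\Lambda$ be a Cartier
divisor, and let $F$ be an effective Cartier divisor with
$\Supp F\subset\Supp\{\Lambda\}$. Then the natural map
$$
H^i(Y,\mathcal O_Y(D))\to H^i(Y,\mathcal O_Y(D+F))
$$
is injective for every $i$.
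\end{thm}

The next lemma is a special case of the extension theorem of Ambro and
Fujino (cf.~\cite[Theorem 4.4]{A} and \cite[Theorem 11.1]{F2}). Lifting
sections by injectivity is their method. For a point, one application of
Theorem \ref{inj} is enough.

\begin{lem}\label{lift}
Let $(X,B)$ be a projective pair and $M$ a line bundle with $M-(K_X+B)$
ample. Assume that $(X,B)$ is lc at a closed point $x$ and that $\{x\}$
is a non-klt center. Let $C$ be a finite union of non-klt centers with
$x\notin C$. Then $M$ has a section that vanishes on $C$ but not at $x$.
\end{lem}

\begin{proof}
We regard $M$ as a Cartier divisor and put $N=M-(K_X+B)$. Take a log
resolution $f:Y\to X$ of $(X,B)$ and of the ideal $\mathfrak m_x$, and
write
$$
K_Y+\Theta=f^*(K_X+B),\qquad
\mathfrak m_x\cdot\mathcal O_Y=\mathcal O_Y(-\Phi).
$$
We choose $f$ so that $\{x\}$ and each of the centers making up $C$ is
the image of a component of $\Theta$ with coefficient at least $1$.

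Let $\Sigma$ be the reduced sum of the components of $\Theta$ that have
coefficient at least $1$ and meet $f^{-1}(x)$. These coefficients equal
$1$, as $(X,B)$ is lc at $x$. Let $F\ne 0$ be the sum of the components
of $\Sigma$ contained in $f^{-1}(x)=\Supp\Phi$. Put
$$
R=\Sigma-\lfloor\Theta\rfloor.
$$
No component of $F$ occurs in $R$. The positive part of $R$ is
$f$-exceptional because $B$ is effective. The negative part of $R$ is
disjoint from $f^{-1}(x)$, and its image contains $C$.

For $m$ large and divisible, $\mathfrak m_x(mN)$ is globally generated,
so $|f^*(mN)-\Phi|$ is base point free. Let $H$ be a general member. Then
$$
f^*M+R-F\sim_{\mathbb Q}K_Y+\Lambda,\qquad
\Lambda=(\Sigma-F)+\{\Theta\}+\frac1m(\Phi+H).
$$
The support of $\Lambda$ has simple normal crossings, and no component of
$\Sigma-F$ occurs in $\{\Theta\}$, $\Phi$, or $H$. Hence, for $m$ large,
the coefficients of $\Lambda$ lie in $[0,1]$ and
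$\Supp F\subset\Supp\{\Lambda\}$. By Theorem \ref{inj} with $i=1$, the
restriction map
$$
H^0(Y,\mathcal O_Y(f^*M+R))\to H^0(F,\mathcal O_F(f^*M+R))
$$
is surjective.

Since $R$ is effective near $f^{-1}(x)$, a local generator of
$\mathcal O_X(M)$ at $x$ defines a section of $\mathcal O_F(f^*M+R)$,
which is nonzero at the generic points of $F$. Lift it to $Y$. As $X$ is
normal and the positive part of $R$ is exceptional, the lift comes from a
section $\sigma\in H^0(X,\mathcal O_X(M))$ such that $f^*\sigma$ vanishes
along the negative part of $R$. Thus $\sigma$ vanishes on $C$. Finally,
$f^*\sigma$ does not vanish along $F$, so $\sigma(x)\ne 0$.
\end{proof}

\end{document}
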